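\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.32cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sums over sublattices and the exponent of distribution of $d_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37, 11L05, 11L07}

\begin{abstract}
We give a short proof of Sharma's theorem that $d_3$ has exponent of distribution $1/2+1/30$ to square-free and prime power moduli, and extend it to all moduli. Automorphic forms, Voronoi summation and the delta symbol are replaced by an average over sublattices of $\Z^2$.
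\end{abstract}
\maketitle

\section{Introduction}
The values of a natural arithmetic function should be shared evenly among the reduced residue classes modulo $q$, even when $q$ is a large power of the length of summation. For the ternary divisor function $d_3(n)=\sum_{m_1m_2m_3=n}1$, the discrepancy is
\[
\mathcal{E}(X;q,a)=\sum_{\substack{n\leq X\\ n\equiv a\,(q)}}d_3(n)-\frac{1}{\varphi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}d_3(n),\qquad (a,q)=1.
\]
One says that $\theta$ is an \emph{exponent of distribution} for a class of moduli if $\mathcal{E}(X;q,a)$ is smaller than $X/q$ by every power of $\log X$, uniformly in $a$ and in the $q\leq X^{\theta-\epsilon}$ of that class.

Friedlander and Iwaniec \cite{FI} were the first to pass $\theta=1/2$, with $1/2+1/230$, and Heath-Brown \cite{HB} reached $1/2+1/82$. Fouvry, Kowalski and Michel \cite{FKMd3} obtained $1/2+1/46$ for prime moduli from their spectral bounds for twists of modular forms \cite{FKMtwists,FKMprimes}. Xi \cite{Xi} obtained $1/2+1/34$ for smooth square-free moduli.

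Sharma \cite[Theorem 1.1]{Sh} proved that $1/2+1/30$ is admissible for square-free $q$ and for odd prime powers $q=p^k$ with $k\geq 28$. He uses the Voronoi formula for $d_3$ to reach a bilinear sum of hyper-Kloosterman sums and Eisenstein coefficients. This sum is treated by the delta symbol, $GL(2)$ Voronoi summation and several Poisson summations, once for each of the two classes of moduli. A further bilinear estimate covers the remaining range.

Here we dualise only two of the three variables $m_i$. The resulting summand is a function of a ratio $u/v$, so it lives on the projective line modulo $q$, where integer matrices act. We write $(u,v)^{T}=\gamma w$ in many ways, with $\gamma$ a small integer matrix, and apply the Cauchy--Schwarz inequality in $w$. This leads directly to complete sums. The factorisation of $q$ matters only in the estimate for those sums.

\begin{theorem}\label{main}
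There is an absolute constant $\kappa>0$ with the following property. Let $\epsilon>0$ and $X\geq 2$. For every positive integer
\[
q\leq X^{1/2+1/30-\epsilon}
\]
and every $a$ coprime to $q$, we have $\mathcal{E}(X;q,a)\ll_\epsilon X^{1-\kappa\epsilon}/q$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item This contains \cite[Theorem 1.1]{Sh}. The saving is written there as $X^{-\epsilon}$, under the stated convention that $\epsilon$ may change between occurrences. We have named the second quantity $\kappa\epsilon$.
\item An extension to all moduli is anticipated, but not carried out, in a remark in \cite{Sh}.
\end{itemize}

We deduce Theorem \ref{main} from one estimate. Let $\tau(\chi)$ be the Gauss sum, and put
\begin{equation}\label{Kdef}
K(x)=K_q(x)=\frac{1}{\varphi(q)q^{1/2}}\ \sideset{}{^*}\sum_{\chi\,(q)}\tau(\chi)^2\,\overline{\chi}(x),
\end{equation}
where $\chi$ runs over primitive characters. This is essentially a normalised Kloosterman sum, and it vanishes unless $(x,q)=1$.

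\begin{theorem}\label{tri}
Let $q\geq2$, $(\beta,q)=1$ and $Z\geq 2$. Let $N,U,V>0$ satisfy $N\leq qZ$ and $UV\leq qZ$. Let $|\alpha_n|\leq1$, and let $W$ be a smooth function supported in $[-1,1]^2$ whose partial derivatives of orders $0$ to $3$ are bounded by $Z$. Then
\[
\cS=\sum_{|n|\leq N}\ \sum_{\substack{u,v\in\Z\\ (v,q)=1}}\alpha_nK(\beta nu\overline{v})\,W\Big(\frac uU,\frac vV\Big)
\]
satisfies, for every $\eta>0$,
\[
|\cS|^2\ll_\eta q^{\eta}Z^{O(1)}\,NUV\Big(q^{7/8}+q^{1/2}N+q^{3/4}\frac{NU}{V}\Big).
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The only deep inputs are Weil's bound and the standard estimate \eqref{deligne} for complete sums to prime moduli. Both are also quoted in \cite{Sh}. We use no result proved in \cite{Sh}, and we do not recover its estimates for cusp forms.
\item Summing over the sublattices of index $\ell$ is the Hecke operator $T_\ell$, so Section \ref{amp} is an elementary form of amplification. The reduction to correlation sums indexed by $PGL_2$ is due to Fouvry, Kowalski and Michel \cite{FKMtwists}, who reach it through the Kuznetsov formula. Related uses of Hecke operators appear in Iwaniec--Sarnak \cite{IS} and Venkatesh \cite{Ve}.
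\item The idea of keeping the $n$-sum together with the amplifier inside the Cauchy--Schwarz inequality is Sharma's. The shifts in Section \ref{long} and the congruence count in Lemma \ref{cs} follow Burgess \cite{Bu} and Friedlander--Iwaniec \cite{FI}.
\end{itemize}

\begin{remark}[Notation]
We write $e(x)=e^{2\pi ix}$, and $\overline v$ for the inverse of a residue class $v$. In Sections 2 and 3 we keep the hypotheses of Theorem \ref{tri}. We assume $N,U,V\geq1$, since otherwise $\cS=0$. There $A\lesssim A'$ means that $A\ll_\eta q^\eta Z^{O(1)}A'$ for every $\eta>0$, the exponent of $Z$ being absolute. This absorbs logarithms, divisor functions and factors $O(1)^{\omega(q)}$. Finally,
\[
D=\diag(U,V),\qquad B=\max(U/V,V/U),\qquad F(x)=\sum_{|n|\leq N}\alpha_nK(\beta nx).
\]
\end{remark}

\section{Preliminaries}

\subsection{Kloosterman sums}
The factorisation of Gauss sums gives
\begin{equation}\label{crt}
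K_{q_1q_2}(x)=K_{q_1}(\overline{q_2}^{\,2}x)\,K_{q_2}(\overline{q_1}^{\,2}x),\qquad (q_1,q_2)=1.
\end{equation}
Let $q=p^k$ and $p\nmid x$. If the sum in \eqref{Kdef} ran over all characters, the result would be $q^{-1/2}S(1,x;q)$, where $S(1,x;q)=\sum^*_{y\,(q)}e((y+x\overline y)/q)$. An imprimitive character has Gauss sum $-1$ if $k=1$ and $0$ if $k\geq2$. Hence
\[
K_p(x)=p^{-1/2}\Big(S(1,x;p)-\frac1{p-1}\Big),\qquad K_{q}(x)=q^{-1/2}S(1,x;q)\quad(k\geq2).
\]
So $K$ is real, and $K_{p^k}\ll1$ by the bounds of Weil and Sali\'e. For odd $p$ and $k\geq2$ we have Sali\'e's formula \cite[(12.39)]{IK}
\begin{equation}\label{salie}
K_q(x)=\varepsilon_q\sum_{y^2\equiv x\,(q)}\Big(\frac yq\Big)e\Big(\frac{2y}{q}\Big),\qquad |\varepsilon_q|=1.
\end{equation}

For prime moduli we quote a consequence of Deligne's work \cite[Corollary 1.6 and Section 3]{FKMsums}; see also \cite{DF}. If $\mu_1,\mu_2$ are distinct elements of $PGL_2(\mathbb F_p)$, then
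\begin{equation}\label{deligne}
\sum_{\substack{x\in\mathbb F_p\\ \mu_1(x),\,\mu_2(x)\neq0,\infty}}S(1,\mu_1(x);p)\,S(1,\mu_2(x);p)\ll p^{3/2},
\end{equation}
with an absolute implied constant.

\subsection{Character sum estimates}
We use Hensel's lemma in the following form.

\begin{lemma}\label{roots}
Let $P\in\Z[x]$ have degree at most $4$, and let $1\leq t<Q$ be powers of a prime $p$. The integers $x$ with $Q\mid P(x)$ and $(P'(x),Q)=t$ lie in at most four classes modulo $Q/t$.
\end{lemma}
\begin{proof}
We have $P'(x)/P(x)=\sum_\vartheta(x-\vartheta)^{-1}$, summed over the roots of $P$ in $\overline{\mathbb Q}_p$. So each such $x$ has $|x-\vartheta|_p\leq|P(x)/P'(x)|_p\leq|Q/t|_p$ for some root $\vartheta$, and $\vartheta$ determines $x$ modulo $Q/t$.
\end{proof}

Let $\delta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be an integer matrix whose determinant $\Delta$ is coprime to $q$, and write $\delta(x)=(ax+b)/(cx+d)$. For $t\mid q$, call $x$ \emph{admissible} modulo $t$ if $x(ax+b)(cx+d)$ is coprime to $t$. A prime on a sum restricts it to admissible classes. Put
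\[
R(x)=\frac{(ax+b)(cx+d)^3}{\Delta^2x},\qquad G(x)=3cx(ax+b)-b(cx+d),
\]
so that
\begin{equation}\label{logder}
\frac{R'(x)}{R(x)}=\frac{G(x)}{x(ax+b)(cx+d)}.
\end{equation}
For $(m_1m_2,q)=1$, let $\rho(t)=\rho(t;m_1,m_2)$ be the number of admissible $x$ modulo $t$ with
\[
G(x)\equiv0,\qquad m_1R(x)\equiv m_2\pmod t.
\]
It is multiplicative in $t$, with $\rho(1)=1$, and depends on $m_1,m_2$ only through $m_1\overline{m_2}$.

\begin{lemma}\label{local}
If $q=p^k$, then, with an absolute implied constant,
\[
\mathfrak C:=\sideset{}{'}\sum_{x\,(q)}K(m_1x)K(m_2\delta(x))\ll q^{1/2}\sum_{t\mid q}\min(t,q^{1/4})\rho(t).
\]
\end{lemma}
\begin{proof}
Put $\mu_1(x)=m_1x$ and $\mu_2(x)=m_2\delta(x)$. Differentiation gives
\begin{equation}\label{ratio}
\frac{(\mu_1')^2/\mu_1}{(\mu_2')^2/\mu_2}=\frac{m_1R}{m_2}.
\end{equation}
Let $k=1$. If $\mu_1\neq\mu_2$ in $PGL_2(\mathbb F_p)$, then $\mathfrak C\ll p^{1/2}$ by \eqref{deligne}. Otherwise $p\mid(b,c)$ and $m_1R\equiv m_2$, so $\rho(p)$ counts every admissible $x$, and $\mathfrak C\ll\rho(p)$.

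Now let $k\geq2$ and $s=\lfloor k/2\rfloor$. Consider the polynomial $P(x)=\Delta^2x(m_1R(x)-m_2)$. For admissible $x$, \eqref{logder} shows that
\begin{equation}\label{PG}
p^s\mid P(x)\quad\Longrightarrow\quad(P'(x),p^s)=(G(x),p^s).
\end{equation}
Let $Q=p^{k-s}$ if $p$ is odd and $Q=p^s$ if $p=2$, so that $p^s\mid Q$ and $Q\gg q^{1/2}$. Let $\mathcal X$ be the set of admissible $x$ modulo $q$ with $Q\mid P(x)$. We claim that
\begin{equation}\label{stat}
\mathfrak C\ll q^{1/2}+|\mathcal X|.
\end{equation}

Suppose $p$ is odd, and consider the terms $x=x_0+p^sh$ in one admissible class modulo $p^s$. By \eqref{salie} they vanish unless each $\mu_i$ has a square root $y_i\in\Z_p[[x-x_0]]$. In that case their sum is a combination, with coefficients of modulus one, of four sums with phases $\phi=2y_1+2y_2$, one for each choice of roots. As $3s\geq k$, these sums are
\begin{equation}\label{gauss}
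\sum_{h\,(Q)}e\Big(\frac{\phi(x_0+p^sh)}q\Big)=e\Big(\frac{\phi(x_0)}q\Big)\sum_{h\,(Q)}e\Big(\frac{\phi'(x_0)h}{Q}+\frac{\overline2\phi''(x_0)h^2}{p^{k-2s}}\Big).
\end{equation}
Here $\phi'=f_1+f_2$, where the $f_i=\mu_i'/y_i$ are units and $f_1^2/f_2^2=m_1R/m_2$ by \eqref{ratio}. Thus any power of $p$ dividing $\phi'(x_0)$ divides $P(x_0)$. The sum \eqref{gauss} vanishes unless $p^s\mid\phi'(x_0)$, and then at $x_0$ we have
\[
\phi''\equiv f_1\Big(\frac{f_1'}{f_1}-\frac{f_2'}{f_2}\Big)=\frac{f_1R'}{2R}\pmod p.
\]
If $p\nmid G(x_0)$, then \eqref{gauss} is therefore a Gauss sum of modulus $q^{1/2}$. By \eqref{PG} and Lemma \ref{roots}, this happens for at most four classes modulo $p^s$. If $p\mid G(x_0)$, the quadratic term drops out and \eqref{gauss} vanishes unless $Q\mid\phi'(x_0)$. Since $x_0$ was any representative, such a class contributes only if it lies inside $\mathcal X$. This proves \eqref{stat} for odd $p$.

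If $p=2$, open both Kloosterman sums to obtain the phase $y_1+\mu_1(x)/y_1+y_2+\mu_2(x)/y_2$. Modulo $q$ it is linear on each class of $(x,y_1,y_2)$ modulo $p^{k-s}$. Such a class contributes nothing unless $y_i^2\equiv\mu_i(x)$ and $\mu_1'(x)/y_1\equiv-\mu_2'(x)/y_2$ modulo $p^s$. By \eqref{ratio} this forces $x\in\mathcal X$. So $\mathfrak C$ may be restricted to $\mathcal X$, and \eqref{stat} follows from $K\ll1$.

It remains to count the $x\in\mathcal X$ with a given value of $t=(G(x),p^s)$. They reduce modulo $t$ to classes counted by $\rho(t)$. If $t\geq q^{1/4}$, their number is thus at most $\rho(t)q/t\leq q^{3/4}\rho(t)$. If $t<q^{1/4}$, then $t<p^s$, so by \eqref{PG} and Lemma \ref{roots} their number is at most $4qt/Q\ll q^{1/2}t$; and there are none unless $\rho(t)\geq1$.
\end{proof}

The complete sums that arise in Section 3 are
\[
C(\delta)=\sideset{}{'}\sum_{x\,(q)}F(x)\overline{F(\delta(x))}.
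\]

\begin{lemma}\label{global}
Let $E=bc(bc+3ad)$ if $bc\neq0$, and $E=b+c$ if $bc=0$. Then
\[
C(\delta)\lesssim qN\qquad\text{and}\qquad C(\delta)\lesssim q^{1/2}N(N+q^{1/4})\,(E,q).
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, \eqref{Kdef} and orthogonality,
\[
|C(\delta)|\leq\sum_{x\,(q)}|F(x)|^2\leq\frac q{\varphi(q)}\sum_{\chi\,(q)}\Big|\sum_{|n|\leq N}\alpha_n\overline\chi(n)\Big|^2\ll qN\Big(1+\frac Nq\Big)\lesssim qN.
\]
For the second bound, \eqref{crt} and Lemma \ref{local} give
\[
C(\delta)\lesssim q^{1/2}\sum_{t\mid q}\min(t,q^{1/4})\sum_{\substack{|n_1|,|n_2|\leq N\\(n_1n_2,q)=1}}\rho(t;n_1,n_2).
\]
Each admissible root of $G$ modulo $t$ is counted for $O(N(1+N/t))$ pairs $(n_1,n_2)$, and
\[
\min(t,q^{1/4})(1+N/t)\leq q^{1/4}+N.
\]
So it suffices to show that $G$ has $O((E,Q))$ admissible roots modulo each prime power $Q\mid q$. This is trivial if $Q\mid12E$, so suppose not. If $bc=0$, then $G(x)$ is a unit multiple of $E$ or $3E$, and there are no roots. If $bc\neq0$, the identity $(G')^2-12acG=4E$ gives $(G'(x),Q)=(4E,Q)^{1/2}$ at every root, and Lemma \ref{roots} applies.
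\end{proof}

For $L\geq1$, let $\cM(L)$ be the sum of $|C(\delta)|$ over the integer matrices $\delta$ with $(\Delta,2q)=1$ for which the entries of $D^{-1}\delta D$ are bounded by $L$. Explicitly,
\[
|a|,|d|\leq L,\qquad|b|\leq LU/V,\qquad|c|\leq LV/U.
\]

\begin{lemma}\label{average}
We have $\cM(L)\lesssim L^2qN+L^3(L+B)\,q^{1/2}N(N+q^{1/4})$ for $1\leq L\ll q$.
\end{lemma}
\begin{proof}
Apply the first bound of Lemma \ref{global} to the $O(L^2)$ diagonal matrices and the second to the rest. To sum $(E,q)$ we use $\sum_{0<|m|\leq M}(m,q)\lesssim M$, valid for all $M>0$. The matrices with exactly one of $b,c$ zero give $\lesssim L^3B$.

If $bc\neq0$, then $(E,q)\leq(b,q)(c,q)(bc+3ad,q)$. The integer $bc+3ad=4ad-\Delta$ is $O(L^2)$, and it is non-zero because it is odd. It is coprime to $q$ when $ad=0$, and each non-zero value of $ad$ arises from $\lesssim1$ pairs $(a,d)$. So for fixed $b,c$ the sum of $(bc+3ad,q)$ over $a,d$ is $\lesssim L^2$. Summing over $b,c$ gives $\lesssim L^4$.
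\end{proof}

\section{Proof of Theorem \ref{tri}}
For a column vector $\mathbf v=(u,v)^T$, put $F(\mathbf v)=F(u\overline v)$ if $(uv,q)=1$, and $F(\mathbf v)=0$ otherwise. This is unchanged when $\mathbf v$ is multiplied by an integer coprime to $q$. For a lattice $\Lambda\subset\Z^2$ put
\[
\cS(\Lambda)=\sum_{\mathbf v\in\Lambda}F(\mathbf v)W(D^{-1}\mathbf v),
\]
so that $\cS=\cS(\Z^2)$. We write $\adj\gamma=(\det\gamma)\gamma^{-1}$.

\subsection{Cauchy--Schwarz}
Lattices whose bases have a similar shape can be estimated together.

\begin{lemma}\label{cs}
Let $\Gamma$ be a finite set of integer matrices with determinants coprime to $q$. Suppose that $Y=\diag(Y_1,Y_2)$, with $Y_1,Y_2>0$, is such that the matrices $g_\gamma=D^{-1}\gamma Y$ and $g_\gamma^{-1}$ have entries $O(1)$ for all $\gamma\in\Gamma$. Then
\[
\Big|\sum_{\gamma\in\Gamma}\cS(\gamma\Z^2)\Big|^2\lesssim Y_1Y_2\sum_{\gamma_1,\gamma_2\in\Gamma}|C(\gamma_2\adj\gamma_1)|+|\Gamma|^2N^2UV.
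\]
\end{lemma}
\begin{proof}
Taking determinants shows that $Y_1Y_2\ll UV\leq qZ$. We have
\[
\cS(\gamma\Z^2)=\sum_{w\in\Z^2}F(\gamma w)W(g_\gamma Y^{-1}w),
\]
and we may restrict $w$ to $(w_1,w_2,q)=1$ and to a box $w_i\ll Y_i$ independent of $\gamma$.

If $w_1w_2=0$, then $\gamma w$ lies on one of two lines through the origin. Since $F$ vanishes on the coordinate axes, only $O(\min(U,V))$ such terms are non-zero, and each is $\lesssim N$. They account for the last term of the lemma.

Let $\mathcal B$ be the set of remaining $w$. The Fourier transform of $W\circ g_\gamma$ is $O(Z(1+|\xi|)^{-3})$, uniformly in $\gamma$. By Fourier inversion, the contribution of $\mathcal B$ is therefore
\begin{equation}\label{sep}
\ll Z\sup_{|\lambda_\gamma|\leq1}\ \sum_{w\in\mathcal B}\Big|\sum_{\gamma\in\Gamma}\lambda_\gamma F(\gamma w)\Big|.
\end{equation}
The inner sum depends only on the image of $w$ in $\mathbb P^1(\Z/q\Z)$. If $w,w'\in\mathcal B$ have the same image, then $w_1w_2'\equiv w_2w_1'\pmod q$, and both sides are non-zero integers of size $O(Y_1Y_2)$. By the divisor bound there are $\lesssim Y_1Y_2(1+Y_1Y_2/q)\lesssim Y_1Y_2$ such pairs. By Cauchy--Schwarz, the square of \eqref{sep} is thus
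\[
\lesssim Y_1Y_2\sum_{\gamma_1,\gamma_2\in\Gamma}\Big|\sum_{w\in\mathbb P^1(\Z/q\Z)}F(\gamma_1w)\overline{F(\gamma_2w)}\Big|.
\]
The substitution $\gamma_1w=(x:1)$ turns the sum over $w$ into $C(\gamma_2\adj\gamma_1)$.
\end{proof}

\subsection{The case $B\geq q^{1/8}$}\label{long}
Here $\Z^2$ itself has enough suitable bases. Let $\Gamma$ consist of the matrices $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ with $1\leq h\leq B$ if $U\geq V$, and of their transposes if $U<V$. Lemma \ref{cs} applies with $Y=D$, and $\gamma\Z^2=\Z^2$ for every $\gamma\in\Gamma$. Each product $\gamma_2\adj\gamma_1$ is counted in $\cM(1)$ and arises at most $|\Gamma|\asymp B$ times. By Lemma \ref{average},
\[
|\cS|^2\lesssim\frac{UV}B\cM(1)+N^2UV\lesssim NUV\Big(\frac qB+q^{1/2}N+q^{3/4}\Big).
\]
Since $q/B\leq q^{7/8}$, this proves the theorem in this case.

\subsection{The case $B<q^{1/8}$}\label{amp}
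Let $L=L_0q^{1/8}$, with $L_0$ a large absolute constant. Let $\cL$ be the set of primes in $[L,2L]$ not dividing $2q$, so that $|\cL|\gg L/\log L$. For $\ell\in\cL$ there are $\ell+1$ sublattices of index $\ell$ in $\Z^2$. All of them contain $\ell\Z^2$, while any other vector $\mathbf v$ lies in exactly one, namely $\Z\mathbf v+\ell\Z^2$. Hence
\begin{equation}\label{hecke}
\cS=\mathcal A-\frac1{|\cL|}\sum_{\ell\in\cL}\ell\,\cS(\ell\Z^2),\qquad\text{where}\quad\mathcal A=\frac1{|\cL|}\sum_{\ell\in\cL}\ \sum_{[\Z^2:\Lambda]=\ell}\cS(\Lambda).
\end{equation}

We first bound $\mathcal A$. By Gauss reduction, each $\Lambda$ equals $\gamma\Z^2$ for some $\gamma$ of determinant $\ell$ such that the columns of $D^{-1}\gamma$ make an angle between $\pi/3$ and $2\pi/3$. Fix one such $\gamma$ for each $\Lambda$. The two column lengths are at least $1/\max(U,V)$, and their product is $\asymp L/UV$. Sorting these lengths dyadically splits the matrices into $\lesssim1$ sets $\Gamma$. Each set satisfies the hypothesis of Lemma \ref{cs}, with $1/Y_i$ the dyadic length of the $i$-th column, and
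\[
Y_1Y_2\asymp UV/L,\qquad|\Gamma|\ll L^2.
\]

Let $\gamma_1,\gamma_2\in\Gamma$ have determinants $\ell_1,\ell_2$, and put $\delta=\gamma_2\adj\gamma_1$. Then $\det\delta=\ell_1\ell_2$, and $D^{-1}\delta D=\ell_1g_{\gamma_2}g_{\gamma_1}^{-1}$ has entries $O(L)$. There are two possibilities.
\begin{itemize}
\item Some column of $\delta$ is not divisible by $\ell_2$. This column lies in $\gamma_2\Z^2$ and so determines that lattice. Thus $\delta$ and $\ell_2$ determine $\gamma_2$, and then $\gamma_1$. Each $\delta$ arises in this way at most twice.
\item Every entry of $\delta$ is divisible by $\ell_2$. Then $\ell_1=\ell_2$, and $\sigma=\delta/\ell_2=\gamma_2\gamma_1^{-1}$ lies in $SL_2(\Z)$. We have $C(\delta)=C(\sigma)$, the entries of $D^{-1}\sigma D$ are $O(1)$, and each $\sigma$ arises at most $|\Gamma|$ times.
\end{itemize}
Since $B\leq L$, Lemma \ref{average} gives
\[
\sum_{\gamma_1,\gamma_2\in\Gamma}|C(\gamma_2\adj\gamma_1)|\ll\cM(O(L))+L^2\cM(O(1))\lesssim L^2qN+L^4q^{1/2}N(N+q^{1/4}).
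\]
Therefore, by Lemma \ref{cs},
\begin{equation}\label{Abound}
|\mathcal A|^2\lesssim NUV\Big(\frac qL+Lq^{1/2}(N+q^{1/4})+L^2N\Big)\ll NUV(q^{7/8}+q^{5/8}N).
\end{equation}

The other term in \eqref{hecke} is removed by iteration. Write $\Psi(U,V)=|\cS|/(UV)^{1/2}$, with all other data fixed. As $F(\ell\mathbf v)=F(\mathbf v)$, the sum $\cS(\ell\Z^2)$ is just $\cS$ with $(U,V)$ replaced by $(U/\ell,V/\ell)$. So
\[
\Psi(U,V)\leq\frac{|\mathcal A|}{(UV)^{1/2}}+\max_{\ell\in\cL}\Psi(U/\ell,V/\ell).
\]
This replacement preserves $B$ and the hypothesis $UV\leq qZ$, and $\Psi$ vanishes once $\min(U,V)<1$. After $O(\log qZ)$ steps, \eqref{Abound} gives
\[
|\cS|^2\lesssim NUV(q^{7/8}+q^{5/8}N).
\]
Finally $q^{5/8}\leq q^{3/4}U/V$, because $B<q^{1/8}$. This proves Theorem \ref{tri}.\qed

\section{The application: Proof of Theorem \ref{main}}
Let $T=2X^\eta$, where $0<\eta\leq1/10$ will be chosen at the end. Implied constants may depend on $\eta$, but exponents written $O(1)$ are absolute.

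\subsection{Smoothing}
As in \cite{FKMd3}, we use a partition of unity finer than the dyadic one. Fix a smooth $\psi\geq0$, supported in $[-1,1]$, with $\sum_{j\in\Z}\psi(x-j)=1$. Put $f(x)=\psi(T\log x)$ for $x>0$, and $f(x)=0$ otherwise. Then $f$ is supported in $[1/2,2]$ and $f^{(j)}\ll_jT^j$. With each $M_i$ running over the numbers $\exp(j/T)$, $j\geq0$, define
\[
\tilde d_3(n)=\sum_{M_1M_2M_3\leq X}\ \sum_{m_1m_2m_3=n}\ \prod_{i=1}^3f(m_i/M_i).
\]
We have $0\leq\tilde d_3\leq d_3$, and $\tilde d_3(n)=d_3(n)\mathbf 1_{n\leq X}$ unless $n=X+O(X/T)$. Since $q\ll X/T$, the divisor bound and orthogonality give
\[
\mathcal E(X;q,a)=\frac1{\varphi(q)}\sum_{\substack{\chi\,(q)\\\chi\neq\chi_0}}\overline\chi(a)\sum_n\tilde d_3(n)\chi(n)+O(X^{1-\eta/2}/q).
\]
Each $\chi$ is induced by a primitive character $\chi^*$ to a modulus $r\mid q$ with $r\geq2$, and
\[
\sum_m\chi(m)f(m/M)=\sum_{\substack{t\mid q\\(t,r)=1}}\mu(t)\chi^*(t)\sum_m\chi^*(m)f(tm/M).
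\]
Apply this to each $m_i$. There are $\ll T^{O(1)}$ choices of $r$, the $t_i$ and the $M_i$. Put $\beta\equiv a\overline{t_1t_2t_3}\pmod r$ and rename $M_i/t_i$ as $M_i$. We obtain
\begin{equation}\label{reduce}
q\,\mathcal E(X;q,a)\ll X^{1-\eta/2}+T^{O(1)}\sup|\Sigma|,\qquad\Sigma=\sideset{}{^*}\sum_{\chi\,(r)}\overline\chi(\beta)\prod_{i=1}^3\sum_m\chi(m)f(m/M_i).
\end{equation}
The supremum is over $2\leq r\leq q$, $(\beta,r)=1$ and $M_1M_2M_3\leq X$. By symmetry and the support of $f$, we may assume $M_1\geq M_2\geq M_3\geq1/2$.

\subsection{Dualisation}
For primitive $\chi$ modulo $r$, Poisson summation reads
\[
\sum_m\chi(m)f(m/M)=\frac{M\tau(\chi)}r\sum_{n\in\Z}\overline\chi(n)\hat f(nM/r),\qquad\hat f(\xi)=\int f(x)e(-x\xi)\,dx.
\]
Using it for the two longest sums, and recalling \eqref{Kdef}, we find
\[
\Sigma=\frac{\varphi(r)M_1M_2}{r^{3/2}}\sum_{\substack{n,u,v\in\Z\\(v,r)=1}}K_r(\beta nu\overline v)\,\hat f\Big(\frac{nM_1}r\Big)\hat f\Big(\frac{uM_2}r\Big)f\Big(\frac v{M_3}\Big).
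\]
Put
\[
N=rT^2/M_1,\qquad U=rT^2/M_2,\qquad V=2M_3,
\]
so that $N\leq2rT^2$ and $UV\leq2rT^2$. Fix a smooth $\Omega$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. We have $\hat f(\xi)\ll_j(1+|\xi|/T)^{-j}$ for every $j$. So restricting to $|n|\leq N$ and inserting the factor $\Omega(u/U)$ changes $\Sigma$ by $O(1)$.

Theorem \ref{tri} now applies with modulus $r$, with $Z\asymp T^6$, and with
\[
\alpha_n=\tfrac12\hat f(nM_1/r),\qquad W(x,y)=\Omega(x)\hat f(T^2x)f(2y).
\]
Writing $M=M_1M_2M_3\leq X$ and using $M_1\geq M^{1/3}$, we get
\[
|\Sigma|^2\ll T^{O(1)}Mr\Big(r^{7/8}+\frac{r^{3/2}}{M_1}+\frac{r^{11/4}}M\Big)\ll T^{O(1)}\big(Xq^{15/8}+X^{2/3}q^{5/2}+q^{15/4}\big).
\]
As $q\leq X^{8/15-\epsilon}$, each of the three terms in the last bracket is at most $X^{2-\epsilon}$. By \eqref{reduce},
\[
q\,\mathcal E(X;q,a)\ll X^{1-\eta/2}+X^{1-\epsilon/2+O(\eta)}.
\]
Taking $\eta$ to be a sufficiently small absolute multiple of $\epsilon$ proves Theorem \ref{main}.\qed

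\end{document}
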